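\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\def\sD{\mathscr D}
\def\sM{\mathscr M}
\def\sP{\mathscr P}
\def\sS{\mathscr S}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Nge#1{\N_{\ge #1}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{\bf Optimal primitive sets of integers\\ with at least $k$ prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of integers exceeding $1$ is \emph{primitive} if none of its members is a multiple of another. For every $k$, we determine the supremum of
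$$
\sum_{n\in\sS}\frac1{n\log n}
$$
over primitive sets $\sS$ whose members have at least $k$ prime factors. For $k\le3$ it is attained by the integers with exactly $k$ prime factors. For every $k\ge4$ it equals $1$ and is not attained.

Banks and Martin proved that the products of exactly $k$ primes are optimal when all prime factors are drawn from a sufficiently sparse set $\sP$, and this was recently extended to all sets of odd primes. Our result removes every hypothesis on $\sP$ when $k\le 3$. When $k\ge4$ it gives their inequality for all $\sP$ with the smallest possible additive correction.
\end{abstract}

\section{Introduction}

A set of integers exceeding $1$ is \emph{primitive} if none of its members is a multiple of another. Erd\H os~\cite{Erdos} showed in 1935 that the sum
$$
f(\sS)=\sum_{n\in\sS}\frac1{n\log n}
$$
is bounded as $\sS$ ranges over all primitive sets. His conjecture that the set $\P$ of primes gives the largest value was proved by Lichtman~\cite{LichtmanPi}.

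Banks and Martin~\cite{BM} considered a finer question. Let $\Omega(n)$ count the prime factors of $n$ with multiplicity, and put
$$
\N_k=\{n\colon\Omega(n)=k\},\qquad \Nge k=\{n\colon\Omega(n)\ge k\}.
$$
For a set of primes $\sP$, let $\N(\sP)$, $\N_k(\sP)$ and $\Nge k(\sP)$ consist of those members of $\N$, $\N_k$ and $\Nge k$ that have no prime factor outside $\sP$. In the language of~\cite{BM}, the set $\N_k(\sP)$ is \emph{Erd\H os-best} among primitive subsets of $\Nge k(\sP)$ if
\begin{equation}\label{eq:BM}
f(\sS)\le f(\N_k(\sP))\qquad\text{for every primitive }\sS\subset\Nge k(\sP).
\end{equation}
Their main theorem gives \eqref{eq:BM} for all $k$, provided that
$$
\sum_{p\in\sP}p^{-1}\le1+\bigg(1-\sum_{p\in\sP}p^{-2}\bigg)^{1/2}.
$$
Lichtman's theorem gives \eqref{eq:BM} for $k=1$ and all $\sP$. More recently, Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang and Tao~\cite{ABL} proved \eqref{eq:BM} for all $k$ whenever $2\notin\sP$. They also showed that $f(\sS)\le1+O(1/\log x)$ for primitive $\sS\subset[x,\infty)$, which yields $f(\sS)\le 1+O(1/k)$ for primitive $\sS\subset\Nge k$.

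When the prime $2$ is allowed, \eqref{eq:BM} can fail. Write $f_k=f(\N_k)$. Lichtman~\cite{LichtmanJNT} proved that $f_k\to1$, and he computed
\begin{equation}\label{eq:values}
\begin{gathered}
f_2=1.14481\cdots,\qquad f_3=1.03083\cdots,\qquad f_4=0.99734\cdots,\\
f_5=0.98888\cdots,\qquad f_6=0.98875\cdots.
\end{gathered}
\end{equation}
Gorodetsky, Lichtman and Wong~\cite{GLW} found that $1-f_k\sim(0.0656\cdots)k^22^{-k}$, and Padhi~\cite[Theorem~1.1]{Padhi} proved that
\begin{equation}\label{eq:Padhi}
f_k<f_{k+1}\qquad\text{for every }k\ge6.
\end{equation}
Thus $f_k<1$ for all $k\ge4$, and for each such $k$ the inequality \eqref{eq:BM} is false when $\sP=\P$. These results compare the sets $\N_k$ only with one another. Our main theorem solves the extremal problem over all primitive sets, for every $k$.

\begin{theorem}\label{thm:main}
For every natural number $k$,
$$
\sup\big\{f(\sS)\colon \sS\subset\Nge k\text{ primitive}\big\}=\max\{f_k,1\}=
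\begin{cases}f_k&\text{if }k\le3,\\ 1&\text{if }k\ge4.\end{cases}
$$
Moreover, $f(\sS)<1$ for every primitive set $\sS\subset\Nge4$.
\end{theorem}

\noindent The case $k=1$ is Lichtman's theorem, and we do not reprove it. From Theorem~\ref{thm:main} we obtain a form of the Banks--Martin theorem in which nothing is assumed about $\sP$.

\begin{theorem}\label{thm:restricted}
Let $\sP$ be any set of primes. If $k\le3$, then $\N_k(\sP)$ is Erd\H os-best among primitive subsets of $\Nge k(\sP)$. If $k\ge4$, then every primitive set $\sS\subset\Nge k(\sP)$ satisfies
$$
f(\sS)<f(\N_k(\sP))+(1-f_k).
$$
\end{theorem}

\begin{remark}
The term $1-f_k$ is less than $0.0113$ and decays exponentially. The case $\sP=\P$ shows that it cannot be reduced for any $k\ge4$. In particular, \eqref{eq:BM} holds for all sets of primes if and only if $k\le3$.
\end{remark}

Here is another application.

\begin{corollary}\label{cor:density}
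If $\sS\subset\Nge4$ is primitive, then the set of all multiples of members of $\sS$ has lower asymptotic density at least $f(\sS)$.
\end{corollary}

\noindent The example $\sS=\N_3$ shows that $4$ cannot be replaced by $3$.

For an individual set $\sP$, the obvious obstruction to \eqref{eq:BM} is that $f(\N_j(\sP))$ may increase somewhere as a function of $j$. Our method shows that this is the only obstruction if the prime $3$ is absent.

\begin{theorem}\label{thm:criterion}
Let $\sP$ be a set of primes with $3\notin\sP$, and let $k_0\ge 1$. Then \eqref{eq:BM} holds for all $k\ge k_0$ if and only if $f(\N_j(\sP))\ge f(\N_{j+1}(\sP))$ for all $j\ge\max\{k_0,4\}$.
\end{theorem}

\noindent We expect the same criterion to hold for sets containing both $2$ and $3$, but we have not proved this.

As in~\cite{BM}, we begin by writing $1/(n\log n)=\int_1^\infty n^{-s}\,ds$. Banks and Martin compare the integrands at each $s$ separately, which is possible only for sparse $\sP$. We prove a differential inequality (Proposition~\ref{prop:key}) that lets weight be moved from one value of $s$ to another without loss. Behind it is the idea, taken from~\cite{ABL}, of deleting a prime factor $p$ with probability roughly proportional to $\log p$. Here only one prime factor is deleted at a time, and the resulting imbalance is corrected exactly by means of a monotonicity theorem of Efron~\cite{Efron}. Besides \eqref{eq:values} and \eqref{eq:Padhi}, both of which were obtained with computer assistance, we use a few values of the prime zeta function and its derivative.

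Section~\ref{sec:short} derives Theorem~\ref{thm:restricted} and Corollary~\ref{cor:density} from Theorem~\ref{thm:main}. Section~\ref{sec:levels} reduces the problem to the study of certain functions $W_j(s)$, which are estimated in Sections~\ref{sec:W} and~\ref{sec:near}. The proofs are completed in Section~\ref{sec:proof}.

\section{Short deductions}\label{sec:short}

\begin{proof}[Proof of Theorem~\ref{thm:restricted}, assuming Theorem~\ref{thm:main}]
Let $\sS\subset\Nge k(\sP)$ be primitive. No member of $\N_k\setminus\N_k(\sP)$ divides, or is divisible by, a member of $\sS$. Hence $\sS\cup(\N_k\setminus\N_k(\sP))$ is a primitive subset of $\Nge k$. Its sum is $f(\sS)+f_k-f(\N_k(\sP))$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}, assuming Theorem~\ref{thm:main}]
It is enough to treat finite $\sS$. Let $\sM$ be its set of multiples. For large $j$ the set $\sS\cup(\N_j\setminus\sM)$ is primitive, so $f(\sS)\le1-f_j+f(\N_j\cap\sM)$. For fixed $a$ we have
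$$
f(\N_j\cap a\N)=\sum_{n\in\N_{j-\Omega(a)}}\frac1{an\log(an)}\longrightarrow\frac1a\qquad(j\to\infty),
$$
because $f_j\to1$ and $\min\N_j\to\infty$. By inclusion--exclusion, $f(\N_j\cap\sM)$ tends to the density of $\sM$.
\end{proof}

\section{Comparing consecutive levels}\label{sec:levels}

In this section and the next, either $\sP=\P$, or $\sP$ contains $2$ but not $3$. Primes lie in $\sP$ unless we say otherwise. Throughout, $s>1$ is real, a dash denotes $d/ds$, and $t^+=\max\{t,0\}$. We write $v_p(n)$ for the exponent of $p$ in $n$, and we put
$$
u=s-1,\qquad x_p=p^{-s},\qquad y_p=(2/p)^s,\qquad
h_j=\sum_{n\in\N_j(\sP)}n^{-s},\qquad z_j=\frac{h_j}{h_{j+1}},
$$
with $h_0=1$ and $h_j=0$ for $j<0$. Let $\mu_j$ be the probability measure on $\N_j(\sP)$ that gives $n$ the mass $n^{-s}/h_j$. Let $\E_j$ and $\Cov_j$ denote expectation and covariance under $\mu_j$, and set $m_{j,p}=\E_jv_p$ and $m_j=m_{j,2}$.

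Efron's theorem~\cite{Efron} (see also~\cite[Theorem~6.1 and Remark~6.2]{SW}) concerns finitely many independent integer-valued random variables with log-concave distributions. It states that the conditional expectation of a coordinatewise nondecreasing function of these variables, given their sum, is nondecreasing in the sum. For geometric variables it says that
\begin{equation}\label{eq:Efron}
\E_j\xi\le\E_{j+1}\xi\qquad\text{if }0\le \xi(a)\le \xi(b)\text{ whenever }a\mid b.
\end{equation}
This holds for every nonempty finite set of primes, and hence for every nonempty set of primes by monotone convergence.

For a completely additive function $\ell$ and a set $\sD\subset\N(\sP)$, we have
\begin{equation}\label{eq:delete}
\sum_{n\in\sD\cap\N_{j+1}}\ell(n)n^{-s}=h_j\,\E_j\sum_p\ell(p)x_p\big(1+v_p(n)\big)\one_{\sD}(np).
\end{equation}
Taking $\sD=\N(\sP)$ and $\ell=v_p,\ \Omega,\ \log$ in turn gives
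\begin{equation}\label{eq:three}
m_{j+1,p}=x_pz_j(1+m_{j,p}),\qquad j+1\ge z_jh_1,\qquad
Y_j:=-\frac{h_{j+1}'}{h_j}=\sum_p(1+m_{j,p})x_p\log p.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $j\ge1$.
\begin{itemize}
\item[$(i)$] The mean $m_{j,p}$ is nondecreasing in $j$, and $x_pz_{j-1}\le m_{j,p}\le x_pz_{j-1}(1+m_{j,p})$. For odd $p$ we have $m_{j,p}\le y_p/(1-y_p)$.
\item[$(ii)$] The quantity $2^{-s}z_{j-1}$ is at most $1$ and is nondecreasing in both $j$ and $s$. The mean $m_j$ is nondecreasing in $s$.
\item[$(iii)$] We have $\Cov_j(v_p,v_q)\le0$ for $p\ne q$, and $\Cov_j(v_2,v_3)\ge-6$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $2^{-s}z_{j-1}=\mu_j(2\mid n)$, so both monotonicity statements in $j$ follow from~\eqref{eq:Efron}. The logarithmic derivative of $2^{-s}z_{j-1}$ is $\E_j\xi-\E_{j-1}\xi$ with $\xi(n)=\log(n/2^{\Omega(n)})$, and this is nonnegative by~\eqref{eq:Efron}. For $1\le i\le j$ we have
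$$
\mu_j(p^i\mid n)=x_p^iz_{j-1}\cdots z_{j-i}\le y_p^i .
$$
Summing over $i$, and using \eqref{eq:three}, we obtain the rest of $(i)$ and $(ii)$.

Given that $q^i\mid n$, the quotient $n/q^i$ has law $\mu_{j-i}$. So for $p\ne q$,
$$
\Cov_j(v_p,v_q)=-\sum_{i=1}^j\mu_j(q^i\mid n)(m_{j,p}-m_{j-i,p}).
$$
The differences $m_{j,p}-m_{j-i,p}$ are nonnegative, and their sum over all $p$ is $i$. Since $\sum_i i(2/3)^i=6$, this proves $(iii)$.
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $\sD\subset\N(\sP)$ be closed under taking divisors, let $q\in\sP$, and put
$$
I_q=\E_j\big[(1+v_q(n))(\one_\sD(n)-\one_\sD(nq))\big].
$$
Then $-\Cov_j(\one_\sD,v_q)\le m_{j,q}I_q$.
\end{lemma}

\begin{proof}
We may assume that $\sP\ne\{q\}$. For $0\le i\le j$, let $\pi_i=\mu_j(v_q=i)$ and $\delta_i=\mu_j(\sD\mid v_q=i)$. Then
$$
-\Cov_j(\one_\sD,v_q)=\sum_{i<j}(\delta_i-\delta_{i+1})S_i,\qquad
S_i=\Cov_j(v_q,\one_{v_q>i})=\sum_{a\le i<b}(b-a)\pi_a\pi_b .
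$$
We have $\pi_i=x_q^i\tilde h_{j-i}/h_j$, where $\tilde h$ is formed from $\sP\setminus\{q\}$. Applying \eqref{eq:Efron} to that set of primes, with $\xi$ the indicator of the multiples of one prime, shows that $\tilde h_i/\tilde h_{i+1}$ is nondecreasing. So $(\pi_i)$ is log-concave, and in $S_i$ we have $\pi_a\pi_b\le\pi_i\pi_c$ with $c=a+b-i$. Therefore
$$
0\le S_i\le\pi_i\sum_{c\ge1}\pi_c\sum_{a=0}^{\min\{i,c-1\}}(c+i-2a)=\pi_i\sum_{c\ge1}(i+1)c\,\pi_c=(i+1)\pi_im_{j,q}.
$$
The set $\{a\colon q^{i+1}a\in\sD\}$ is closed under taking divisors. Thus \eqref{eq:Efron}, again for $\sP\setminus\{q\}$, gives $\delta_{i+1}\ge\mu_j(nq\in\sD\mid v_q=i)$ for $i<j$. Hence $\delta_i-\delta_{i+1}$ is at most the nonnegative number $\E_j[\one_\sD(n)-\one_\sD(nq)\mid v_q=i]$, and the lemma follows.
\end{proof}

We now define
$$
R_j=Y_j-\frac1{z_j},\qquad R_j^*=R_j+\frac{(j+1)\eps_j}{z_j},\qquad \lambda_j=z_jR_j^*,
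$$
where $\eps_j=0$ if $3\notin\sP$, and
$$
\eps_j=\min\bigg\{\frac{(m_j-7)^+}{40},\ \frac{(1-7u)^+}8\bigg\}\qquad\text{if }\sP=\P.
$$
The correction $\eps_j$ compensates for the fact that $(\log 3)/3>(\log2)/2$. By Lemma~\ref{lem:basic}, $R_j$ is nondecreasing in $j$. Since $z_jY_j=\E_{j+1}\log n$, for $j\ge1$ we also have
\begin{equation}\label{eq:Rlower}
R_j\ge\big((j+1)\log2-1\big)2^{-s}>0.
\end{equation}

\begin{proposition}\label{prop:key}
Let $j\ge2$, and let $\sD\subset\N(\sP)$ be closed under taking divisors. Then the functions $\varphi=\mu_j(\sD)$ and $\psi=\mu_{j+1}(\sD)$ satisfy
$$
\psi\le\varphi\qquad\text{and}\qquad-\psi'\le\lambda_j(\varphi-\psi).
$$
\end{proposition}

\begin{proof}
The first inequality follows from \eqref{eq:Efron}. For the second, fix $s$, put $\alpha=1/(j+1)\le1/3$, and let $\ell$ be the completely additive function with $\ell(p)=\log p-\alpha+\eps_j$. Write $w_p=\ell(p)x_p$ and $K=\max_pw_p$. We claim that
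\begin{equation}\label{eq:claim}
w_q\ge K\frac{m_{j,q}}{1+m_{j,q}}\qquad\text{for every }q\in\sP.
\end{equation}
Assume this for the moment. Since $\sum_pv_p$ is constant on $\N_j$, Lemma~\ref{lem:boundary} gives
$$
\Cov_j\Big(\one_\sD,\sum_pw_pv_p\Big)=-\sum_p(K-w_p)\Cov_j(\one_\sD,v_p)\le\sum_p(K-w_p)m_{j,p}I_p\le\sum_pw_pI_p .
$$
Hence the right-hand side of \eqref{eq:delete} is
$$
h_j\bigg(\E_j\Big[\one_\sD\sum_pw_p(1+v_p)\Big]-\sum_pw_pI_p\bigg)\le\varphi h_j\sum_pw_p(1+m_{j,p})=\varphi\lambda_jh_{j+1}.
$$
On $\N_{j+1}(\sP)$ we have $\ell(n)=\log n-1+(j+1)\eps_j$, so the left-hand side of \eqref{eq:delete} is $h_{j+1}(\lambda_j\psi-\psi')$. This is the desired inequality.

It remains to verify \eqref{eq:claim}. Let $\ell(3)=\log 3-\alpha+\eps_j$ whether or not $3\in\sP$, and note that $\ell(3)>0.76$. For odd $q$ it suffices, by Lemma~\ref{lem:basic}$(i)$, to have $(p/2)^s\ell(q)\ge\ell(p)$ for every $p$. This holds because $\ell(q)\ge\ell(3)$ and $0.76(p/2-1)\ge\log(p/3)$.

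For $q=2$, put $\theta=m_j/(1+m_j)\le1-\alpha$. We need
\begin{equation}\label{eq:two}
(p/2)^s\ell(2)\ge\theta\,\ell(p)\qquad\text{for every odd }p\in\sP.
\end{equation}
The expression $\frac p2(\log2-\alpha)-(1-\alpha)(\log p-\alpha)$ is positive at $p=5$ and increases for $p\ge5$. So only $p=3$ is left, and we may assume that $\sP=\P$.

Suppose first that $\eps_j=(m_j-7)^+/40$. It is enough to show that $\ell(2)\ge\omega(m_j)$, where $\omega(m)=2m\log(3/2)/(m+3)$. For $2\le j\le7$ one checks directly that $\log2-1/(j+1)\ge\omega(j)\ge\omega(m_j)$. For $j\ge8$ we have $\log2-\alpha\ge\omega(7)$, and $\omega$ has slope at most $1/40$ on $[7,\infty)$.

Suppose finally that $\eps_j=(1-7u)^+/8$, and let $t=(3/2)^{\min\{s,8/7\}}<1.59$. Then $\log2+\eps_j\ge\log(3/2)/(t-1)$. Indeed, this holds at $s=1$ and $s=8/7$, and between these points the left side is linear and the right side is convex. It follows that $t\,\ell(2)\ge\ell(3)-0.59\alpha\ge(1-\alpha)\ell(3)$, which gives \eqref{eq:two}.
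\end{proof}

To integrate Proposition~\ref{prop:key}, define
$$
\Phi_j(s)=\int_1^s\big(h_{j+1}(t)-h_j(t)\big)\,dt,\qquad W_j=\frac{h_{j+1}}{R_j^*}-\Phi_j .
$$
Then $\Phi_j(\infty)=f(\N_{j+1}(\sP))-f(\N_j(\sP))$. Since $z_j$ increases with $s$, the function $\Phi_j$ is \emph{unimodal}: it increases on an initial interval (possibly empty) and decreases afterwards. In the next lemma, $dX_j$ is an extra weight placed on level $j$.

\begin{lemma}\label{lem:transport}
Let $2\le k<N$. Let $X_k,\dots,X_N$ be bounded nondecreasing functions on $[1,\infty)$ that vanish near $1$ and are absolutely continuous apart from at most one jump. Put $T_j=\Phi_j+X_{j+1}-X_j$, and suppose that for $k\le j<N$:
\begin{itemize}
\item[$(i)$] $X_j'\ge\lambda_j(X_{j+1}-X_j-W_j)$ almost everywhere;
\item[$(ii)$] $\min\{T_j,0\}$ is nonincreasing, and $T_j(\infty)\le0$.
\end{itemize}
Then every primitive set $\sS\subset\N_k(\sP)\cup\dots\cup\N_N(\sP)$ satisfies
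$$
f(\sS)+\sum_{j=k}^N\int_1^\infty\mu_j(\sS)\,dX_j\le f(\N_k(\sP))+X_k(\infty).
$$
\end{lemma}

\begin{proof}
All integrals are over $(1,\infty)$. Define the measures $d\nu_j=h_j\,ds+dX_j$. Hypothesis $(i)$ gives $\lambda_jT_j^+\,ds\le d\nu_j$, and hypothesis $(ii)$ gives $d\nu_{j+1}-d\nu_j=dT_j\le dT_j^+$.

Let $\sD$ consist of those $n\in\N(\sP)$ that have no divisor in $\sS$. The set $\sD\cup(\sS\cap\N_{j+1})$ is closed under taking divisors, so Proposition~\ref{prop:key} applies with $\varphi=\mu_j(\sD)$ and $\psi=\mu_{j+1}(\sD)+\mu_{j+1}(\sS)$. As $T_j^+$ vanishes at $1$ and at $\infty$, integration by parts gives
$$
\int\psi\,d\nu_{j+1}-\int\psi\,d\nu_j\le\int\psi\,dT_j^+=-\int\psi'T_j^+\,ds\le\int(\varphi-\psi)\,d\nu_j .
$$
That is,
$$
\int\mu_{j+1}(\sS)\,d\nu_{j+1}\le\int\mu_j(\sD)\,d\nu_j-\int\mu_{j+1}(\sD)\,d\nu_{j+1}.
$$
Summing over $j$ and using $\mu_k(\sS)+\mu_k(\sD)\le1$, we get $\sum_{j=k}^N\int\mu_j(\sS)\,d\nu_j\le\int d\nu_k$. This is the assertion, since $\int\mu_j(\sS)h_j\,ds=f(\sS\cap\N_j)$.
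\end{proof}

\section{Lower bounds for $W_j$}\label{sec:W}

We compare $R_j$ with a solution of the equation $Q'+Q+Q^2=0$. Put
$$
B=e^u-1,\qquad Q=1/B,\qquad c_j=R_j-Q,\qquad V_j=Bh_{j+1}-\Phi_j .
$$
Then $V_j\to0$ as $s\to1$, and
\begin{equation}\label{eq:V}
V_j'=-Bh_jc_j .
\end{equation}
We shall use the elementary bounds
\begin{equation}\label{eq:Q}
\frac1u-\frac12\le Q\le\frac1u-\frac12+\frac u{12},\qquad Q^2+Q\ge\frac1{u^2}-\frac1{12}.
\end{equation}

Let $g(s)=1/u+\zeta'(s)/\zeta(s)$, so that $g(1)$ is Euler's constant $\gamma$. The Hadamard product gives
$$
g'(s)=-\sum_{n\ge1}(s+2n)^{-2}-\sum_\rho(s-\rho)^{-2},
$$
where $\rho$ runs over the nontrivial zeros of $\zeta$. It is known unconditionally that $\sum_\rho(\operatorname{Im}\rho)^{-2}<0.047$; see~\cite{BPT}. By convexity, the sum over $n$ is at least $\frac1{2(u+3)}+\frac1{2(u+3)^2}\ge\frac1{2u+4.5}$. Hence
\begin{equation}\label{eq:g}
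-0.3\le g'(s)\le0.047-\frac1{2u+4.5}<0\qquad(1\le s\le2).
\end{equation}

\begin{lemma}\label{lem:J}
Let $J(s)=\sum_{p>2}x_p\log p\,\log(p/2)/(1-y_p)$, the sum being over all odd primes. For $1<s\le2$ we have
$$
J(s)+0.048\cdot\one_{s\le8/7}\le Q^2+(1-\log2)Q .
$$
\end{lemma}

\begin{proof}
We show that $Z=\sum_n\Lambda(n)\log(n/2)n^{-s}$ lies between the two sides. We have $Z=u^{-2}-u^{-1}\log2+g'+g\log2$, and \eqref{eq:g} gives
$$
g'+\Big(g+\frac u{12}\Big)\log2\le0.047-\frac1{2u+4.5}+\bigg(\gamma+0.047u+\frac u{12}-\frac12\log\Big(1+\frac{4u}9\Big)\bigg)\log2 .
$$
The derivative of the right side is at least $0.09-0.35t+t^2/2>0$, where $t=1/(u+2.25)$. Its value at $u=1$ is less than $0.257<\frac12\log2-\frac1{12}$. By \eqref{eq:Q}, it follows that $Z\le Q^2+(1-\log2)Q$.

The powers of $2$ contribute $(\log2)^2x_2^2/(1-x_2)^2$ to $Z$. Let $Z_1$ be the contribution of the odd primes and their squares. Then
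$$
4^s(J-Z_1)=\sum_{p>2}y_p^2\log p\,\bigg((2^s-2)\log\frac p2+\frac{2^s\log(p/2)}{(p/2)^s-1}-\log2\bigg).
$$
Since $2^s\le2s$ and $(p/2)^s-1\ge s(p/2-1)$, the bracket is at most $2u\log(p/2)+\beta_p$, where $\beta_p=4\log(p/2)/(p-2)-\log2$ is negative for $p\ge13$. Also $y_p^2=4p^{-2}(2/p)^{2u}$, where $2u\log(p/2)(2/p)^{2u}\le1/e$ and $(2/p)^{2u}\le2x_2$. Using $\sum_{p>2}p^{-2}\log p<0.32$, we find that
$$
4^s(J-Z_1)\le\frac{1.28}e+8x_2\sum_{3\le p\le11}\frac{\beta_p\log p}{p^2}\le0.471+1.3x_2 .
$$
On the other hand, $4^s(Z-Z_1)\ge0.48(1+2x_2+3x_2^2+4x_2^3+5x_2^4)$. The first three terms together exceed $0.471+1.3x_2$, because $x_2\ge1/4$. If $s\le8/7$, then $x_2>0.45$, and the last two terms together exceed $0.048\cdot4^s$.
\end{proof}

\begin{lemma}\label{lem:monotone}
For $j\ge1$, the functions $2^s(Y_j-Q)$ and $2^sc_j$ are nondecreasing on $(1,2]$. For $j\ge4$ and $s\ge2$ we have $R_j'+R_j+R_j^2\ge0$.
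\end{lemma}

\begin{proof}
Differentiating the formula for $Y_j$ in \eqref{eq:three} gives
$$
-Y_j'-Y_j\log2=\sum_{p>2}(1+m_{j,p})x_p\log p\,\log\frac p2+\Cov_j\Big(\sum_pv_px_p\log p,\ \log n\Big).
$$
The sum is at most $J(s)$, by Lemma~\ref{lem:basic}$(i)$. Since $\sum_pv_p$ is constant, the covariance equals
$$
-\sum_{p<q}\Cov_j(v_p,v_q)\,(x_q\log q-x_p\log p)\log\frac qp .
$$
The difference $x_q\log q-x_p\log p$ can be positive only if $(p,q)=(2,3)$ and $s\le8/7$, and then it is less than $0.0197$. By Lemma~\ref{lem:basic}$(iii)$, therefore,
$$
-Y_j'-Y_j\log2\le J(s)+0.048\cdot\one_{s\le8/7}.
$$
The same bound holds with $R_j$ in place of $Y_j$, because $2^s/z_j$ is nonincreasing. Since $-Q'-Q\log2=Q^2+(1-\log2)Q$, the first assertion follows from Lemma~\ref{lem:J}.

Now let $j\ge4$ and $s\ge2$. Each term of $3^sJ(s)$ is decreasing, and $J(2)<0.52$ by Lemma~\ref{lem:J}. So \eqref{eq:Rlower} gives
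$$
R_j^2+(1-\log2)R_j\ge2(1-\log2)^{1/2}R_j^{3/2}\ge0.53\cdot8^{(2-s)/2}\ge0.52\cdot3^{2-s}\ge J(s).
$$
The second assertion follows.
\end{proof}

The next lemma describes the range in which $\eps_j$ can be positive.

\begin{lemma}\label{lem:large}
Suppose that $\sP=\P$, $u\le1/7$ and $m_j>7$. Then
$$
z_j\ge7/4,\qquad c_j\ge0.18\,m_j>1.26,\qquad (j+1)/14\le0.4c_j+0.2\sqrt Q .
$$
\end{lemma}

\begin{proof}
Lemma~\ref{lem:basic} gives $z_j\ge z_{j-1}\ge\frac78\cdot2^s$. For odd $p$ it then gives $1+m_{j,p}\ge1+\frac74x_p\ge1/(1-x_p)$. Also $1+m_j\ge1/(1-x_2)+m_j-1$. Hence
$$
R_j\ge-\frac{\zeta'(s)}{\zeta(s)}+x_2\Big((m_j-1)\log2-\frac87\Big).
$$
By \eqref{eq:Q} and \eqref{eq:g} we have $-\zeta'/\zeta-Q\ge\frac12-\gamma-\frac1{84}>-0.09$. Thus $2^uc_j\ge0.3465m_j-1.02\ge0.2m_j$, and so $c_j\ge0.18m_j$.

Next, $h_1\le\log\zeta(s)\le\log(1+1/u)\le\log(Q+1.5)$. By Lemma~\ref{lem:basic}$(i)$,
$$
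j-m_j\le\sum_{p>2}\frac{y_p}{1-y_p}\le2^sh_1-1+\sum_{p>2}\frac4{p(p-2)}\le2.21\log(Q+1.5)+1 .
$$
Since $Q\ge6.5$, we have $2.21\log(Q+1.5)+2\le2.8\sqrt Q$, and the last assertion follows.
\end{proof}

\begin{proposition}\label{prop:W}
Let $j\ge2$.
\begin{itemize}
\item[$(i)$] If $s\le2$ and $c_j(s)\le0$, then $\eps_j(s)=0$, the function $V_j$ is nondecreasing on $(1,s]$, and at $s$ we have $W_j\ge V_j+B^2h_{j+1}|c_j|\ge0$.
\item[$(ii)$] If $s\le2$ and $c_j(s)>0$, then $W_j(s)\ge W_j(2)$.
\item[$(iii)$] If $s\ge2$ and $j\ge4$, then $W_j(s)\ge-\Phi_j(\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
In case $(i)$, Lemma~\ref{lem:monotone} shows that $c_j\le0$ on $(1,s]$, and Lemma~\ref{lem:large} shows that $\eps_j=0$ there. Now use \eqref{eq:V} and the identity $W_j-V_j=h_{j+1}(1/R_j-1/Q)$.

For the other cases we drop the subscript from $R_j$, $z_j$ and $c_j$. Given a differentiable function $d\ge0$, put $U_d=h_{j+1}/(R+d)-\Phi_j$. From $h_{j+1}'=-Rh_j-h_{j+1}$ we obtain
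\begin{equation}\label{eq:U}
U_d'=\frac{h_{j+1}}{(R+d)^2}\Big((z-2)Rd+(z-1)d^2-d-d'-(R'+R+R^2)\Big).
\end{equation}
On $[2,\infty)$ we have $W_j=U_0\ge-\Phi_j$. If $j\ge4$, then $U_0$ is nonincreasing there by Lemma~\ref{lem:monotone}. This proves $(iii)$.

In case $(ii)$, Lemma~\ref{lem:monotone} shows that $c>0$ throughout $[s,2]$, and that on this interval
\begin{equation}\label{eq:Riccati}
R'+R+R^2=c'+c+c^2+2cQ\ge c^2+2cQ .
\end{equation}
So $U_0$ is nonincreasing on $[s,2]$, which suffices if $\eps_j(s)=0$.

If $\eps_j(s)>0$, then $s<8/7$. By Lemma~\ref{lem:basic}$(ii)$, the hypotheses of Lemma~\ref{lem:large} hold throughout $[s,8/7]$. On that interval take $d=\Delta(1-7u)$, where $\Delta=(j+1)/14$. Then $R_j^*\le R+d$, so $W_j\ge U_d$. Since $z\le2^s\le2+1.46u$, we have $(z-2)R\le1.46+0.21c$ and $z-1\le1.21$. Therefore
$$
(z-2)Rd+(z-1)d^2-d-d'\le7.46\Delta+0.21c\Delta+1.21\Delta^2 .
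$$
The bounds $\Delta\le0.4c+0.2\sqrt Q$, $c>1.26$ and $Q\ge6.5$ give $7.46\Delta\le cQ$ and $0.21c\Delta+1.21\Delta^2\le c^2+cQ$. By \eqref{eq:U} and \eqref{eq:Riccati}, $U_d$ is nonincreasing on $[s,8/7]$. Hence $W_j(s)\ge U_d(8/7)=U_0(8/7)\ge W_j(2)$.
\end{proof}

\section{Estimates near $s=1$}\label{sec:near}

In this section $\sP=\P$, and we put $s_1=1.05$. Let $A_i=\sum_px_p^i\log p=-h_1'(is)$. Differentiating the Euler product $\sum_jh_jt^j=\prod_p(1-tx_p)^{-1}$ gives
\begin{equation}\label{eq:recursions}
jh_j=\sum_{i\ge1}h_1(is)\,h_{j-i},\qquad h_jY_j=-h_{j+1}'=\sum_{i\ge1}A_ih_{j+1-i}.
\end{equation}
The prime zeta function $h_1$ and its derivative can be evaluated by M\"obius inversion of $\log\zeta(s)=\sum_{i\ge1}h_1(is)/i$. This yields the following values, each with error less than $0.001$.
$$
\begin{array}{c|cccccc}
j&1&2&3&4&5&6\\ \hline
h_j(1.05)&2.744&3.967&4.051&3.304&2.306&1.441\\
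A_j(1.05)&18.783&0.426&0.130&0.051&0.022&0.010\\
h_j(1.1)&2.109&2.407&1.995&1.358&0.813&\\
A_j(1.1)&8.880&0.372&0.113&0.043&0.018&
\end{array}
$$
We also have $\zeta(s_1)>20.58$, $h_2(2)<0.141$ and $h_3(2)<0.039$. From the table and \eqref{eq:recursions},
\begin{equation}\label{eq:cvalues}
(Y_4-Q)(s_1)<0.019,\quad c_4(s_1)<-0.68,\quad c_5(s_1)<-0.375,\quad c_4(1.1)<-0.39 .
\end{equation}
By Lemma~\ref{lem:monotone}, each of the last three bounds persists at all smaller $s$.

The tails $a_r=\sum_{i\ge r}A_i$ are at most $\sum_pp^{1-r}(\log p)/(p-1)$, so that
\begin{equation}\label{eq:tails}
a_2<0.756,\qquad a_3<0.263,\qquad a_4<0.112,\qquad a_5<0.051 .
\end{equation}
For $s\le2$ we have $A_1=1/u-g-a_2\ge1/u-1.34$, and hence
\begin{equation}\label{eq:hprime}
Y_j\ge1/u-1.34,\qquad\text{that is,}\qquad -uh_{j+1}'\ge(1-1.34u)h_j .
\end{equation}

\begin{lemma}\label{lem:levels}
The following statements hold.
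\begin{itemize}
\item[$(i)$] For all $s>1$ we have $W_j\ge0$ if $2\le j\le5$, and $W_j\ge f_j-f_{j+1}$ if $j\ge6$.
\item[$(ii)$] For $s\ge s_1$ we have $W_3\ge1-f_4$, $\ W_4\ge f_4-f_5$ and $W_5\ge f_5-f_6$.
\item[$(iii)$] For $s\le s_1$ we have $V_4+V_5\le9W_5$, and $\Phi_j\ge0$ for every $j\ge3$.
\end{itemize}
\end{lemma}

\begin{proof}
For $s\ge2$,
$$
W_j\ge-\Phi_j\ge f_j-f_{j+1}-\int_2^\infty h_j\,ds\ge f_j-f_{j+1}-\frac{h_j(2)}{j\log2}.
$$
By \eqref{eq:values}, this is positive for $j=2$ and exceeds $1-f_4$ for $j=3$. Part $(i)$ now follows from Proposition~\ref{prop:W}, \eqref{eq:values} and \eqref{eq:Padhi}. For the same reason, it is enough to prove each inequality of $(ii)$ at points $s\in[s_1,2]$ where the corresponding $c_j$ is nonpositive.

Let $M_j=\int_1^{s_1}uh_j\,ds$. On $(1,s_1]$, the bound \eqref{eq:hprime} gives $(u^2h_j)'\le2uh_j-0.92uh_{j-1}$. Thus $M_j\ge h_j(s_1)/800+0.46M_{j-1}$ for $j\ge0$, and the table yields $M_3>0.005$ and $M_5>0.0065$. On the same interval we have $z_4\le1.44$ and $-1.34\le Y_4-Q\le0.02$, by \eqref{eq:hprime}, \eqref{eq:cvalues} and Lemma~\ref{lem:monotone}. Since $c_3\le c_4$ and $-h_4c_4=h_5-h_4(Y_4-Q)$, it follows from \eqref{eq:V} that
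$$
V_3'\ge0.68Bh_3,\qquad0.97Bh_5\le V_4'\le3Bh_5,\qquad V_5'\ge0.375Bh_5\qquad(s\le s_1).
$$
So $V_4\le8V_5$ on $(1,s_1]$. As $V_5\le W_5$ there, this proves the first part of $(iii)$. Using $B\ge u$, we also find that
$$
V_3(s_1)>0.0034>1-f_4,\qquad V_4(s_1)>0.0063,\qquad V_5(s_1)>0.002>f_5-f_6 .
$$
By Proposition~\ref{prop:W}$(i)$, this proves $(ii)$ for $W_3$ and $W_5$.

On $[s_1,1.1]$ we have $z_4<2$ and $c_4<-0.39$. Hence $-h_5'/h_5=z_4R_4+1\le2Q+1<2B'/B$, so $B^2h_5$ increases and exceeds $0.006$. On this interval Proposition~\ref{prop:W}$(i)$ therefore gives
$$
W_4\ge0.0063+0.39\cdot0.006>0.0085>f_4-f_5 .
$$
On the same interval $z_3>1.22$, so $uh_4$ decreases by \eqref{eq:hprime} and exceeds $0.135$. Consequently $V_4(1.1)\ge0.0063+0.39\cdot0.05\cdot0.135>f_4-f_5$. This covers $s\ge1.1$ and completes $(ii)$.

Finally, \eqref{eq:hprime} gives $\Phi_j'\ge(uh_{j+1})'-1.34uh_j$. Thus $\Phi_j(s_1)\ge0.05(h_{j+1}(s_1)-1.34f_j)>0$ for $j=3,4,5$. For $j\ge6$ we have $\Phi_j(\infty)>0$ by \eqref{eq:Padhi}. The rest of $(iii)$ follows by unimodality.
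\end{proof}

\begin{lemma}\label{lem:sum}
For $1<s\le s_1$ we have $\sum_{j\ge4}h_j(R_j^*-Q)\le0$.
\end{lemma}

\begin{proof}
Put $H_r=\sum_{j\ge r}h_j$. By \eqref{eq:Q} and \eqref{eq:g}, we have $\sum_iA_i=1/u-g\le Q$. So \eqref{eq:recursions} gives
\begin{equation}\label{eq:mainpart}
\sum_{j\ge4}h_j(R_j-Q)=\sum_{i\ge1}A_iH_{5-i}-H_5-QH_4\le a_2h_3+a_3h_2+a_4h_1+a_5-H_5 .
\end{equation}

If $\eps_j>0$, then $z_j\ge7/4$, and hence $j+1\ge\frac74h_1$ by \eqref{eq:three}. Let $\chi(t)=t$ for $t\ge\frac74h_1$ and $\chi(t)=0$ otherwise. Since $(m_j-7)^+\le\E_j(v_2-7)^+$, we have
$$
\sum_{j\ge4}h_j(R_j^*-R_j)\le\frac1{70}\sum_{n\ge1}\chi(\Omega(n)+1)\,(v_2(n)-7)^+n^{-s}.
$$
The weights $(v_2(n)-7)^+n^{-s}$ have total mass $\zeta(s)x_2^8/(1-x_2)\le2^{-7}\zeta(s)$. When they are normalized, $\Omega(n)-8$ is a sum of independent geometric variables: one with ratio $x_p$ for each prime $p$, and a second with ratio $x_2$. Thus $\Omega(n)+1$ has mean between $h_1$ and $h_1+11$, and variance at most $4h_1+2$. If $h_1\le25$, then the mean of $\chi(\Omega(n)+1)$ is at most $36$. If $h_1>25$, the same bound follows from $\chi(t)\le\frac{28}9(t-h_1)^2/h_1$. Hence
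$$
\sum_{j\ge4}h_j(R_j^*-R_j)\le\frac{36}{70\cdot2^7}\,\zeta(s)<0.005\,\zeta(s).
$$
In view of \eqref{eq:tails} and \eqref{eq:mainpart}, it remains to show that
$$
0.756h_3+0.263h_2+0.112h_1+0.051+0.005(h_0+\dots+h_4)\le0.995H_5 .
$$
After division by $h_4$, the left side increases with $s$ and the right side decreases, by Lemma~\ref{lem:basic}$(ii)$. So only $s=s_1$ needs to be checked. There the left side is less than $4.6$ and the right side is greater than $5.4$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:criterion}}\label{sec:proof}

For $\sP=\P$, we give each level $j\ge4$ the extra weight $1-f_j$, so that all these levels have total weight $1$. Before $s_1$ we use only as much of it as Lemma~\ref{lem:transport} demands, and we place the remainder at $s_1$.

\begin{proposition}\label{prop:construct}
Let $\sP=\P$ and $N\ge6$. There are functions $X_2,\dots,X_N$ that satisfy the hypotheses of Lemma~\ref{lem:transport}, with $X_2=X_3=0$ and, for $4\le j\le N$,
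\begin{equation}\label{eq:X}
X_j\le V_4+\dots+V_{j-1}\ \text{ on }(1,s_1),\qquad X_j=1-f_j\ \text{ on }[s_1,\infty).
\end{equation}
\end{proposition}

\begin{proof}
On $[1,s_1)$ put $X_N=0$, and define $X_{N-1},\dots,X_4$ successively by
\begin{equation}\label{eq:ODE}
X_j'=\lambda_j(X_{j+1}-X_j-W_j)^+,\qquad X_j=0\text{ near }1 .
\end{equation}
To see that this is possible, note that near $s=1$ we have $Y_j\le A_1+j\le Q+j$, while $1/z_j\ge h_1/(j+1)\to\infty$. So there is an $s_0>1$ such that $c_j\le0$, and hence $W_j\ge0$, on $(1,s_0]$ for $4\le j<N$. The zero functions solve \eqref{eq:ODE} on that interval. On $[s_0,s_1]$ the right side is continuous, and it is Lipschitz in $X_j$.

\smallskip
\emph{The upper bound in \eqref{eq:X}.} On $(1,s_1)$ put
$$
b_j=Bh_j(R_j^*-Q)=\lambda_j(V_j-W_j),\qquad \overline X_j(s)=\int_1^s(b_j+\dots+b_{N-1})^+ .
$$
By Proposition~\ref{prop:W}$(i)$, we have $b_j>0$ exactly when $c_j>0$. Since $c_j$ is nondecreasing in $j$, the inequality $b_j>0$ implies that $b_i>0$ for all $i>j$. This has three consequences. First, $\overline X_4=0$ by Lemma~\ref{lem:sum}. Second, $\overline X_j'\ge b_j$. Third, $\overline X_{j+1}'-\overline X_j'\le-b_j\le V_j'$, so that $\overline X_{j+1}-\overline X_j\le V_j$. Therefore
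$$
\overline X_j'\ge\lambda_j(\overline X_{j+1}-\overline X_j-W_j)^+ .
$$
If $X_{j+1}\le\overline X_{j+1}$, then $X_j'\le\overline X_j'$ wherever $X_j>\overline X_j$, and so $X_j\le\overline X_j$. By downward induction, $X_j\le\overline X_j\le V_4+\dots+V_{j-1}$. In particular, $X_4=0$ on $[1,s_1)$.

\smallskip
\emph{The jumps at $s_1$ are upward.} We must show that $X_j\le1-f_j$ on $[1,s_1)$, and this is clear for $j=N$ and $j=4$. By \eqref{eq:ODE}, $X_j$ increases only while $X_j<X_{j+1}-W_j$. For $j\ge6$, downward induction and Lemma~\ref{lem:levels}$(i)$ give
$$
X_{j+1}-W_j\le(1-f_{j+1})-(f_j-f_{j+1})=1-f_j .
$$
For $j=5$, Lemma~\ref{lem:levels}$(iii)$ gives $X_6\le9W_5$, and so $X_6-W_5\le\frac89(1-f_6)<1-f_5$. Thus every $X_j$ is nondecreasing.

\smallskip
\emph{Hypothesis $(i)$ of Lemma~\ref{lem:transport}.} For $j\ge4$ and $s<s_1$ this follows from \eqref{eq:ODE}. In all other cases $X_{j+1}-X_j\le W_j$, by Lemma~\ref{lem:levels}$(i)$ and $(ii)$.

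\smallskip
\emph{Hypothesis $(ii)$ of Lemma~\ref{lem:transport}.} We have $T_2(\infty)=f_3-f_2<0$, $\ T_3(\infty)=1-f_3<0$, and $T_j(\infty)=0$ for $j\ge4$. The function $T_2=\Phi_2$ is unimodal and starts at $0$, which settles $j=2$. For $j\ge3$ and $s\ge s_1$ we have $z_j(s)\ge z_3(s_1)>1$, so $T_j$ decreases on $[s_1,\infty)$. Also $T_j(s_1)\ge0$: for $j=3$ this follows from Lemma~\ref{lem:levels}$(iii)$, and for $j\ge4$ from $T_j(\infty)=0$. It remains to show that $T_j(s)\ge0$ for $j\ge3$ and $s<s_1$.

If $X_j(s)=0$, then $T_j(s)\ge\Phi_j(s)\ge0$ by Lemma~\ref{lem:levels}$(iii)$. Otherwise $j\ge5$, and we let $t\le s$ be the least point with $X_j(t)=X_j(s)$. Then $X_j'>0$ at points arbitrarily close to $t$, so $X_{j+1}(t)-X_j(t)\ge W_j(t)$ by continuity. Hence
$$
T_j(s)\ge\Phi_j(s)+W_j(t).
$$
For $j=5$ both terms are nonnegative. For $j\ge6$, the definition of $W_j$ and Lemma~\ref{lem:levels}$(i)$ give $-W_j(t)\le\min\{\Phi_j(t),\Phi_j(\infty)\}$. This minimum is at most $\Phi_j(s)$, because $\Phi_j$ is unimodal.
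\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sets $\N_j$ with $j\ge k$ are primitive, and $f_j\to1$. So the supremum is at least $\max\{f_k,1\}$. For $k=1$ the matching upper bound is the main theorem of~\cite{LichtmanPi}.

Let $k\in\{2,3,4\}$, and let $\sS\subset\Nge k$ be finite and primitive. Apply Lemma~\ref{lem:transport} to the functions of Proposition~\ref{prop:construct}, with $N$ sufficiently large. This gives $f(\sS)\le f_k+X_k(\infty)$, which equals $f_k$ for $k=2,3$ and equals $1$ for $k=4$. The bound extends to infinite sets on passing to the limit. It also covers $k>4$, since then $\Nge k\subset\Nge4$.

For the strict inequality, let $\sS\subset\Nge4$ be primitive and nonempty, fix $a\in\sS$, and put $j=\Omega(a)$. By \eqref{eq:X}, there is a point $t\in(1,s_1)$, independent of $N$, with $X_j(t)\le\frac12(1-f_j)$. Lemma~\ref{lem:transport} shows that every finite set $\sS_0\subset\sS$ containing $a$ satisfies
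$$
f(\sS_0)\le1-\frac{1-f_j}2\min_{t\le s\le s_1}\frac{a^{-s}}{h_j(s)} .
$$
The right side is less than $1$ and does not depend on $\sS_0$. Hence $f(\sS)<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For necessity, take $k=j$ and $\sS=\N_{j+1}(\sP)$ in \eqref{eq:BM}. For sufficiency, we may assume that $k\ge4$ by Theorem~\ref{thm:restricted}, and that $2\in\sP$ by~\cite[Theorem~1.3]{ABL}. For every $j\ge k$ the hypothesis says that $\Phi_j(\infty)\le0$, so Proposition~\ref{prop:W} gives $W_j\ge0$ on $(1,\infty)$. Since each $\Phi_j$ is unimodal, Lemma~\ref{lem:transport} applies with all $X_j=0$ and any $N>k$. Letting $N\to\infty$ gives \eqref{eq:BM}.
\end{proof}

\end{document}
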